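\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\PBbb}{\mathbb P}
\newcommand{\ZBbb}{\mathbb Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\malg}{m^{\mathrm{alg}}}
\newcommand{\hF}{\widehat{\Fcal}}
\newcommand{\uF}{\underline{\Fcal}}
\newcommand{\oo}{\mathfrak o}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
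\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\begin{document}
\title[Rigidity and Density of Point Bubbling]{Point Bubbling in Degenerations
of Vector Bundles: the Range of Rigidity and the Energy Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When vector bundles of rank $r$ on a complex $n$-fold degenerate to a
torsion-free sheaf with an isolated singularity, the colength $\malg$ of the
limit in its reflexive hull is called the algebraic bubbling multiplicity.
X.~Chen proved that for $(n,r)=(3,2)$ it is determined by the hull and is
positive. We give sharp forms of both assertions. First, the hull always
determines $\malg$ if and only if $r<n$. In that range we prove an explicit
formula, and for every $r\geq n$ we construct a single hull realizing the
multiplicities $0,1,\dots,k$, with $k$ arbitrary. Second, for $(n,r)=(3,2)$ we
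list all pairs $(\Theta,\malg)$ that occur, where $\Theta$ is the
Hermitian--Yang--Mills energy density of the hull. In particular
$\malg\geq\frac13\Theta\sqrt{4\Theta+1}$, and equality is attained for
infinitely many $\Theta$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Consider a one-parameter family of vector bundles of rank $r$ on a ball in
$\CBbb^n$ whose central fiber $\Ccal$ is torsion-free and singular only at the
origin. Away from the origin one sees only the reflexive hull
$\Fcal=\Ccal^{**}$. The number $\malg=l(\Fcal/\Ccal)$ counts the sections of
$\Fcal$ that are not limits of sections of the nearby bundles, so a priori it
depends on the family. For $n=3$ and $r=2$, Chen \cite[Theorem 2.3]{Chen1}
proved the rigidity theorem
\begin{equation}\label{eq:chen}
2\malg=l\bigl(\Ecal xt^1(\Fcal,\Ocal)\bigr)>0,
\end{equation}
and in \cite{Chen2} he explained it as the deformation invariance of a local
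third Chern class. This paper answers two questions raised by \eqref{eq:chen}.

\begin{itemize}
\item For which $(n,r)$ does the hull determine the multiplicity? The proofs in
\cite{Chen1,Chen2} use the self-duality of rank-two sheaves on threefolds, and
the identity fails in rank three \cite[Example 2.18]{Chen1}.

\item How large must the multiplicity be? The analytic size of the singularity
is the energy density $\Theta$ of an admissible Hermitian--Yang--Mills (HYM)
connection on $\Fcal$. It is shown in \cite[Example 5.9]{Chen1} that $\Theta$
and $\malg$ are not proportional, which leaves open whether they constrain
each other.
\end{itemize}

The first question is answered in Section~\ref{sec:range}. To a reflexive sheaf
$\Fcal$ of rank $r$ with an isolated singularity we attach the Euler
characteristic $\nu(\Fcal)$ of its derived $(r+1)$-st exterior power.
Theorem~\ref{thm:range} states that
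$$
\nu(\Fcal)=(-1)^r\,r!\stir{n}{r+1}\,\malg ,
$$
where $\stir{n}{r+1}$ is a Stirling number of the second kind. The coefficient
is nonzero exactly when $r<n$. For $r=n-1$ it equals $\pm(n-1)!$, which
accounts for the factor two in \eqref{eq:chen}. The same theorem shows that for
$r\geq n$ no invariant of the hull can compute $\malg$. It also shows that in
rank two bubbling is forced in every dimension. By localization, the formula
applies to non-isolated singularities as well.

The second question is answered in Section~\ref{sec:density}, in the setting of
\eqref{eq:chen}. The density has the form $\Theta=c-\epsilon/4$ with
$c\in\ZBbb$ and $\epsilon\in\{0,1\}$. Theorem~\ref{thm:density} states that a
pair $(\Theta,\malg)$ occurs if and only if $\Theta\geq1$ and
$$
2\malg\geq\sum_{k\in\ZBbb}\max\bigl\{0,\;c-k(k+1-\epsilon)\bigr\}.
$$
Thus the least possible multiplicity grows like $\frac23\Theta^{3/2}$, and there
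is no upper bound. Each allowed pair is realized by an explicit monad that is
linear in the parameter of the family.

\subsection*{Notations and conventions}
Throughout, $n\geq3$ and $r\geq2$. Let $B\subset\CBbb^n$ be a ball with center
$o$, let $\Delta$ be a disk with coordinate $t$, and put $X=B\times\Delta$. We
work with germs, so we shrink $B$ and $\Delta$ freely and identify coherent
sheaves with modules over
$$
S=\Ocal_{X,(o,0)},\qquad R=S/tS=\Ocal_{B,o}.
$$
The punctured spectra of $S$ and $R$ are denoted by $U'$ and $U$. We write $l$
for length, and $\chi(P)=\sum_i(-1)^il(H_i(P))$ for a bounded complex $P$ with
homology of finite length. We often use that $H^i(U',\Ocal)=0$ for
$1\leq i\leq n-1$. Semistability means slope semistability.

\section{Rigid bubbling: rank less than dimension}\label{sec:range}
\subsection{Main results}
\begin{defi}
A \emph{point degeneration} of rank $r$ is a coherent sheaf $\Ecal$ on $X$,
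locally free of rank $r$ away from $(o,0)$, whose central fiber
$\Ccal=\Ecal/t\Ecal$ is torsion-free and not locally free. Its \emph{hull} is
$\Fcal=\Ccal^{**}$, and its \emph{multiplicity} is
$\malg=\malg(\Ecal)=l(\Fcal/\Ccal)$.
\end{defi}

For $(n,r)=(3,2)$ these are the families of \cite{Chen1}.

For a bounded complex $P$ of finite free modules, let $\Lambda^kP$ be the direct
summand of $P^{\otimes k}$ on which the symmetric group, acting with the Koszul
sign rule, acts by the sign character. Its terms are built from exterior powers
of the even terms of $P$ and symmetric powers of the odd terms. We have
$\Lambda^k(P\oplus P')=\bigoplus_j\Lambda^{k-j}P\otimes\Lambda^jP'$, and
$\Lambda^jP'$ is contractible when $P'$ is contractible and $j\geq1$. Over a
local ring, every finite free resolution is the sum of the minimal one and a
contractible complex. Hence the following Euler characteristic is finite and
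independent of choices.

\begin{defi}
Let $\Gcal$ be a finite $R$-module that is locally free of rank $r$ on $U$, and
let $P$ be a finite free resolution of $\Gcal$. We set
$\nu(\Gcal)=\chi(\Lambda^{r+1}P)$.
\end{defi}

Put
\begin{equation}\label{eq:kappa}
\kappa(n,r)=\sum_{i=0}^r(-1)^i\binom ri(i+1)^{n-1}=(-1)^r\,r!\stir{n}{r+1}.
\end{equation}
The second equality is the usual formula for the number $\stir{n}{r+1}$ of
partitions of an $n$-element set into $r+1$ nonempty parts. In particular,
$\kappa(n,r)\neq0$ if and only if $r<n$.

\begin{thm}[The range of bubbling rigidity]\label{thm:range}
Let $n\geq3$ and $r\geq2$.
\begin{enumerate}
\item Every point degeneration of rank $r$ satisfies
$$
\nu(\Fcal)=\kappa(n,r)\,\malg .
$$
In particular, if $r<n$, then $\malg$ is determined by the hull.
\item If $r\geq n$, then for every $k\geq1$ there are point degenerations of
rank $r$ with multiplicities $0,1,\dots,k$ whose hulls are all isomorphic.
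\item The hull of a point degeneration is never locally free. If $r=2$, then
$\malg>0$. If $r\geq\max\{3,n-1\}$, then there are point degenerations of rank
$r$ with $\malg=0$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{itemize}
\item We have $\kappa(3,2)=2$. Together with Lemma~\ref{lem:cohomology} below,
this shows that $\nu(\Fcal)$ is the Ext-length for the hulls considered in
\cite{Chen1}, and recovers \eqref{eq:chen}. Earlier relatives of
\eqref{eq:chen} are due to Hartshorne \cite{Hartshorne} and Perrin
\cite{Perrin}.

\item Part (1) is a local form of the vanishing of $c_n$ in rank less than $n$,
in the spirit of Iversen's local Chern classes \cite{Iversen}. For
$(n,r)=(3,2)$, Chen \cite{Chen2} obtains such a class from a self-dual complex.
The complex $\Lambda^{r+1}P$ replaces it and requires no duality.
Lemma~\ref{lem:koszul} is a form of Gillet and Soul\'e's computation of Adams
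operations on the Koszul complex \cite{GilletSoule}; we include a direct proof.

\item Point degenerations of rank $n-1$ with $\malg>0$ exist for every $n$
(Example~\ref{ex:tango}). For $r\leq n-2$, existence is an instance of the
classical problem of bundles of small rank. The cone over the Horrocks--Mumford
bundle \cite{HorrocksMumford} is an example with $(n,r)=(4,2)$. We do not decide
whether $\malg$ can vanish when $3\leq r\leq n-2$.
\end{itemize}
\end{rmk}

\subsection{Elementary properties of the multiplicity}
Let $\Ecal$ be a point degeneration. Its torsion submodule $T$ has finite length
and $T/tT$ embeds in $\Ccal$, so $T=0$. Thus $t$ is a nonzerodivisor on $\Ecal$,
the depth of $\Ecal$ is at least two, and $\Ecal=H^0(U',\Ecal)$. Conversely, the
module of sections of a nontrivial vector bundle on $U'$ has depth at least two
and is not free, so it is a point degeneration. We therefore identify point
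degenerations with nontrivial vector bundles on $U'$. The hull is
$H^0(U,\Ecal|_U)$.

For a vector bundle $\Ecal$ on $U'$ and $1\leq i\leq n-1$, the module
$H^i(U',\Ecal)$ has finite length. The kernel and cokernel of $t$ on this module
therefore have the same length, which we call $m_i=m_i(\Ecal)$. The next lemma
extends the long exact sequence argument of \cite{Chen1}.

\begin{lem}\label{lem:cohomology}
For a point degeneration, $\malg(\Ecal)=m_1$, $\malg(\Ecal^*)=m_{n-1}$, and
$$
l\bigl(\Ext_R^{n-1-i}(\Fcal,R)\bigr)=l\bigl(H^i(U,\Fcal)\bigr)=m_i+m_{i+1}
\qquad(1\leq i\leq n-2).
$$
Consequently
$$
\malg(\Ecal^*)+(-1)^{n-1}\malg(\Ecal)
=\sum_{j=1}^{n-2}(-1)^{j-1}\,l\bigl(\Ext^j_R(\Fcal,R)\bigr).
$$
If $r=2$ and $n$ is odd, the left side equals $2\malg(\Ecal)$.
\end{lem}

\begin{proof}
Take the cohomology of $0\to\Ecal\xrightarrow{t}\Ecal\to\Ecal|_U\to0$ on $U'$.
It identifies $\Fcal/\Ccal$ with the kernel of $t$ on $H^1(U',\Ecal)$, and it
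gives $l(H^i(U,\Fcal))=m_i+m_{i+1}$. By local duality, $H^i(U,\Fcal)$ is Matlis
dual to $\Ext_R^{n-1-i}(\Fcal,R)$, and $H^{n-1}(U',\Ecal)$ is Matlis dual to
$\Ext^1_S(\Ecal,S)\cong H^1(U',\Ecal^*)$. The alternating sum telescopes. In
rank two, $\Ecal^*\cong\Ecal$ because line bundles on $U'$ are trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}(1): the identity}
Let $K$ be the Koszul complex on the coordinates $z_1,\dots,z_n$. It resolves
the residue field of $R$.

\begin{lem}\label{lem:koszul}
For $j\geq1$ we have $\chi(\Lambda^jK)=(-1)^{j-1}j^{n-1}$.
\end{lem}

\begin{proof}
We may compute over the graded ring $\CBbb[z_1,\dots,z_n]$. For a bounded graded
free complex $P$, let $[P]\in\ZBbb[q]$ be the sum of $(-1)^iq^e$ over a
homogeneous basis, where $i$ is the homological degree and $e$ the internal
degree. If the homology has finite length, then comparing Hilbert series shows
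that $\chi(P)$ is the value of $[P]/(1-q)^n$ at $q=1$.

The complex $K$ has $\binom ni$ basis elements with both degrees equal to $i$.
Hence
$$
\sum_{j\geq0}[\Lambda^jK]\,s^j=\prod_{i=0}^n(1+sq^i)^{(-1)^i\binom ni}
=\exp\Bigl(\sum_{j\geq1}\frac{(-1)^{j-1}}{j}(1-q^j)^ns^j\Bigr).
$$
Modulo $(1-q)^{n+1}$, the right side is
$1+(1-q)^n\sum_{j\geq1}(-1)^{j-1}j^{n-1}s^j$.
\end{proof}

\begin{lem}\label{lem:onepoint}
Let $\Gcal'\subset\Gcal$ be finite $R$-modules, locally free of rank $r$ on $U$,
with $l(\Gcal/\Gcal')=1$. Then $\nu(\Gcal)-\nu(\Gcal')=\kappa(n,r)$.
\end{lem}

\begin{proof}
The horseshoe lemma gives a termwise split exact sequence
$0\to P'\to P\to K\to0$, where $P'$ and $P$ are finite free resolutions of
$\Gcal'$ and $\Gcal$. It induces a filtration of $\Lambda^{r+1}P$ with quotients
$\Lambda^{r+1-j}P'\otimes\Lambda^jK$ for $0\leq j\leq r+1$. The quotient with
$j=0$ contributes $\nu(\Gcal')$.

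For $j\geq1$, the complex $\Lambda^jK$ has homology of finite length. The
alternating sum of the ranks of the terms of $\Lambda^{r+1-j}P'$ is
$\binom r{r+1-j}=\binom r{j-1}$, as one sees over the fraction field of $R$. So
the $j$-th quotient contributes $\binom r{j-1}\chi(\Lambda^jK)$. By
Lemma~\ref{lem:koszul}, these contributions add up to \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(1)]
Let $P$ be a finite free resolution of $\Ecal$ over $S$, and put
$Q=\Lambda^{r+1}P$. Since $\Ecal$ is locally free of rank $r$ on $U'$, the
homology of $Q$ has finite length. Since $t$ is a nonzerodivisor on $\Ecal$, the
complex $P/tP$ resolves $\Ccal$. The exact sequence
$$
0\to Q\xrightarrow{t}Q\to\Lambda^{r+1}(P/tP)\to0
$$
gives $\nu(\Ccal)=\chi(Q)-\chi(Q)=0$. Now apply Lemma~\ref{lem:onepoint} along a
composition series of $\Fcal/\Ccal$.
\end{proof}

The parity obstruction of \cite{Chen1} generalizes as follows.

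\begin{cor}
If a reflexive sheaf $\Fcal$ of rank $r<n$ is the hull of a point degeneration,
then $\nu(\Fcal)/\kappa(n,r)$ is an integer between $0$ and
$l(\Ext_R^{n-2}(\Fcal,R))$. For $r=n-1$, in particular, $(n-1)!$ divides
$\nu(\Fcal)$.
\end{cor}

\begin{proof}
The quotient equals $m_1$, and the Ext-length equals $m_1+m_2$.
\end{proof}

The identity does not require the singularity to be isolated.

\begin{cor}
Let $Y$ be a complex manifold. Let $\Ecal$ be a coherent sheaf on
$Y\times\Delta$, flat over $\Delta$ and locally free of rank $r$ where $t\neq0$,
with torsion-free central fiber $\Ccal$. Let $Z$ be an irreducible component of
the singular set of $\Ccal$, of codimension $n>r$ in $Y$. Then the multiplicity
of $\Ccal^{**}/\Ccal$ along $Z$ is $\nu(\Ccal^{**})/\kappa(n,r)$, where $\nu$ is
computed in the local ring of $Y$ along $Z$.
\end{cor}

\begin{proof}
At a smooth point of $Z$, localize the stalk of $\Ocal_{Y\times\Delta}$ at the
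prime ideal of $Z\times\{0\}$. This gives a regular local ring $S$ of dimension
$n+1$ such that $R=S/tS$ is regular and $\Ecal$ is locally free on the punctured
spectrum. A regular system of parameters defines a flat map
$\CBbb[z_1,\dots,z_n]_{(z)}\to R$ whose closed fiber is a field. Base change
along it preserves lengths, so Lemma~\ref{lem:koszul} holds over $R$. The rest
of the proof is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}(2) and (3): sharpness}
We first construct examples of large rank. We then lower the rank by Serre's
device of dividing by a general section, applied to several families at once.

\begin{lem}\label{lem:reduce}
Let $\Ecal_0,\dots,\Ecal_k$ be vector bundles of rank $\rho>n$ on $U'$ with
isomorphic restrictions to $U$. Then there are vector bundles
$\Ecal_0',\dots,\Ecal_k'$ of rank $\rho-1$ on $U'$, with isomorphic restrictions
to $U$, such that $H^1(U',\Ecal_j')\cong H^1(U',\Ecal_j)$.
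\end{lem}

\begin{proof}
Identify all the hulls with one module $\Fcal$. The intersection of the central
fibers $\Ccal_j\subset\Fcal$ has finite colength, so its generators generate
$\Fcal$ on a small punctured ball. Since $\rho>n$, Sard's theorem shows that a
general $\CBbb$-linear combination $s$ of these generators has no zero there.

Lift $s$ to $s_j\in\Ecal_j$, and add to $s_j$ the product of $t$ with a general
$\CBbb$-linear combination of generators of $\Ecal_j$. By Sard's theorem again,
$s_j$ is then transverse to the zero section where $t\neq0$. Since
$\rho\geq n+1$, all its zeros away from $(o,0)$ are isolated. Away from $(o,0)$,
these zeros form the analytic set defined by the functions $\phi(s_j)$, for
$\phi\in\Ecal_j^*$. This set therefore has dimension at most zero at $(o,0)$, so
$s_j$ vanishes nowhere on $U'$.

Put $\Ecal_j'=\Ecal_j/\Ocal s_j$. Its restriction to $U$ is $\Fcal/\Ocal s$. The
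assertion about $H^1$ follows from $H^1(U',\Ocal)=H^2(U',\Ocal)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(2)]
For $0\leq i\leq n$, let $\Omega^i\subset\Lambda^i\Ocal^{n+1}$ be the bundle of
cycles of the Koszul complex of $(z_1,\dots,z_n,t)$ on $U'$. Thus
$\Omega^0=\Ocal$. For $i\geq1$, the sequence
$0\to\Omega^i\to\Lambda^i\Ocal^{n+1}\to\Omega^{i-1}\to0$ identifies
$H^1(U',\Omega^i)$ with the $(i-1)$-st Koszul homology over $S$. So
$H^1(U',\Omega^i)$ is $\CBbb$ for $i=1$ and zero otherwise.

Let $\omega^i$ be the corresponding bundles on $U$ for $(z_1,\dots,z_n)$, with
$\omega^{-1}=\omega^n=0$. At $t=0$, the first Koszul complex is the direct sum
of the second and its shift. Hence
$\Omega^i|_U\cong\omega^i\oplus\omega^{i-1}$. It follows that
$$
\Ecal^{\mathrm{ev}}=\bigoplus_{i\text{ even}}\Omega^i
\qquad\text{and}\qquad
\Ecal^{\mathrm{odd}}=\bigoplus_{i\text{ odd}}\Omega^i
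$$
both restrict to $\bigoplus_i\omega^i$. The bundles
$\Ecal_j=(\Ecal^{\mathrm{odd}})^{\oplus j}\oplus
(\Ecal^{\mathrm{ev}})^{\oplus(k-j)}$, for $0\leq j\leq k$, therefore have
isomorphic restrictions to $U$, and $m_1(\Ecal_j)=j$.

By adding trivial summands, or by applying Lemma~\ref{lem:reduce} repeatedly, we
obtain bundles of rank $r$ with the same two properties. Their common hull
$\Fcal$ satisfies $l(H^1(U,\Fcal))\geq k>0$ by Lemma~\ref{lem:cohomology}. Hence
none of these bundles is trivial, and all are point degenerations.
\end{proof}

\begin{exam}\label{ex:tango}
Tango's bundle $\Gcal$ of rank $n-1$ on $\PBbb^n$ (see \cite{Tango} and
\cite[I.4.3]{OSS}) fits into an exact sequence
$$
0\to T_{\PBbb^n}(-2)\to\Ocal^{2n-1}\to\Gcal\to0.
$$
Its pullback $\Ecal$ to $U'$ has
$H^i(U',\Ecal)=\bigoplus_kH^i(\PBbb^n,\Gcal(k))$ for $1\leq i\leq n-1$, and
similarly for the dual. The dual sequence gives
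$h^1(\Gcal^*)\geq\binom{n+1}2-(2n-1)>0$. So $\Ecal$ is nontrivial and
$\malg(\Ecal^*)>0$. If $n\geq4$, then
$H^1(\Gcal(k))\cong H^2(T_{\PBbb^n}(k-2))=0$ for all $k$, so $\malg(\Ecal)=0$.
\end{exam}

\begin{proof}[Proof of Theorem \ref{thm:range}(3)]
If $\Fcal$ is free, then all $m_i$ vanish by Lemma~\ref{lem:cohomology}. By
Nakayama's lemma, $H^i(U',\Ecal)=0$ for $1\leq i\leq n-1$. Then $\Ecal$ has
depth $n+1$ and is free, a contradiction.

If $\malg=0$, then $H^1(U',\Ecal)=0$, so $\Ecal$ has depth at least three. Being
locally free on $U'$, it satisfies Serre's condition $S_3$, and so it is a third
syzygy. The syzygy theorem of Evans and Griffith \cite{EvansGriffith} says that
a non-free $k$-th syzygy over a regular local ring containing a field has rank
at least $k$. Hence $r\geq3$.

The last assertion follows from part (2) if $r\geq n$, and from
Example~\ref{ex:tango} if $r=n-1\geq3$.
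\end{proof}

\section{Bubbling multiplicity and energy density on threefolds}
\label{sec:density}
In this section $n=3$ and $r=2$. We bound the multiplicity from below on the
blow-up of the origin, and then realize every value that the bound allows.

\subsection{Main results}
Let $\widehat B$ be the blow-up of $B$ at $o$, with exceptional divisor
$D\cong\PBbb^2$, and write $\Ocal(k)=\Ocal_{\widehat B}(-kD)$. An
\emph{extension} of a reflexive sheaf $\Fcal$ is a reflexive sheaf $\hF$ on
$\widehat B$ that agrees with $\Fcal$ away from $D$. The restriction
$\uF=\hF|_D$ is torsion-free.

Chen and Sun \cite[Theorem 1.4]{ChenSun1} proved that there is an extension for
which the Harder--Narasimhan slopes of $\uF$ differ by less than one. They also
proved that an extension with $\uF$ semistable is unique up to twisting by
$\Ocal(k)$. An unstable sheaf of rank two has integer slopes, so in rank two a
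semistable extension always exists.

\begin{defi}
The \emph{density} of a rank-two reflexive sheaf $\Fcal$ at $o$ is
$$
\Theta=c_2(\uF)-\tfrac14c_1(\uF)^2,
$$
computed from a semistable extension. The density of a point degeneration is
that of its hull.
\end{defi}

The name is justified by \cite{ChenSun2}. Let $\mathrm{Gr}$ be the graded sheaf
of a Seshadri filtration of $\uF$. For any admissible HYM connection $A$ on
$\Fcal$, the tangent cone at $o$ is the cone over $\mathrm{Gr}^{**}$, and its
blow-up cycle is the cone over the cycle of $\mathrm{Gr}^{**}/\mathrm{Gr}$. Thus
$\Theta$ is the energy density of $A$ at $o$, normalized as in \cite{Chen1} so
that a line of multiplicity one has density one. Our proofs use only the
algebraic definition.

Write $\Theta=c-\epsilon/4$ with $c\in\ZBbb$ and $\epsilon\in\{0,1\}$. Put
$N_k=k(k+1-\epsilon)$ and $a_+=\max\{a,0\}$, and define
\begin{equation}\label{eq:L}
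L(\Theta)=\sum_{k\in\ZBbb}(c-N_k)_+=(2-\epsilon)c_++2\sum_{k\geq1}(c-N_k)_+ .
\end{equation}

\begin{thm}[Densities and multiplicities]\label{thm:density}
Let $\Theta=c-\epsilon/4$ be as above, and let $m$ be an integer. There is a
rank-two point degeneration on a threefold with density $\Theta$ and
multiplicity $m$ if and only if
$$
\Theta\geq1\qquad\text{and}\qquad 2m\geq L(\Theta).
$$
\end{thm}

The first few values are as follows.
$$
\begin{array}{c|ccccccc}
\Theta&1&7/4&2&11/4&3&15/4&4\\ \hline
\text{least }\malg&1&2&2&4&4&5&6
\end{array}
$$

\begin{cor}\label{cor:closed}
Every rank-two point degeneration on a threefold satisfies
$$
l\bigl(\Ecal xt^1(\Fcal,\Ocal_B)\bigr)=2\malg\geq\tfrac23\,\Theta\sqrt{4\Theta+1}.
$$
For every $k\geq1$, equality is attained with $\Theta=k(k+1)$.
\end{cor}

\begin{rmk}
\begin{itemize}
\item The minimal model of \cite{Chen1} has $(\Theta,\malg)=(1,1)$, and
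\cite[Example 5.9]{Chen1} gives $(3k^2,4k^3)$. The growth rate in that example
is therefore the least possible, although its constant is not.

\item The lower bound transfers cohomology from the exceptional divisor to the
punctured spectrum. An estimate of this kind appears, for a different purpose,
in work of L.~Chen \cite[Proposition 5.1]{LChen}.

\item Our examples use the ADHM equation \cite{ADHM,Donaldson}, in the symmetric
form with one matrix diagonalized that goes back to Barth \cite{Barth}. The ADHM
construction is also used in \cite[Section 5]{Chen1}, to smooth modifications of
cones over stable bundles with $c_1=0$. We must also allow $\uF$ to have odd
degree and singular points, and we do so by solving the equation over
$\CBbb\{z\}$.
\end{itemize}
\end{rmk}

\subsection{Proof of Theorem \ref{thm:density}: the lower bound}
By Section~\ref{sec:range}, the hull of a point degeneration satisfies
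$l(H^1(U,\Fcal))=2\malg\geq2$. So the necessity of the two conditions follows
from the next statement.

\begin{prop}\label{prop:lower}
Let $\Fcal$ be a rank-two reflexive sheaf of density $\Theta$. If $\Theta\geq1$,
then $l(H^1(U,\Fcal))\geq L(\Theta)$. If $\Theta<1$, then
$l(H^1(U,\Fcal))\leq1$.
\end{prop}

\begin{proof}
Twist the semistable extension so that $c_1(\uF)=-\epsilon$ and $c_2(\uF)=c$.
Riemann--Roch, semistability and Serre duality give
\begin{equation}\label{eq:vanishing}
\begin{gathered}
\chi(\uF(k-1))=N_k-c,\\
H^0(\uF(k))=0\ \text{ for }k<\epsilon,\qquad
H^2(\uF(k))=0\ \text{ for }k\geq-2 .
\end{gathered}
\end{equation}
By relative GAGA, we may regard $\hF$ as a sheaf on the blow-up of $\Spec R$.
For $i\geq1$, the modules $H^i(\hF(k))$ have finite length and vanish for
$k\gg0$. Moreover, $H^1(U,\Fcal)$ is the direct limit of $H^1(\hF(k))$ as
$k\to-\infty$. Consider the sequences
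\begin{equation}\label{eq:twist}
0\to\hF(k+1)\to\hF(k)\to\uF(k)\to0 .
\end{equation}
Together with \eqref{eq:vanishing}, they show that $H^1(\hF(a))$ injects into
$H^1(U,\Fcal)$ for $a\leq0$, and that $H^2(\hF(b))=0$ for $b\geq0$. For such $a$
and $b$, the module $H^1(\hF(a))$ thus surjects onto $H^1(\hF(a)/\hF(b))$, and
$$
l(H^1(U,\Fcal))\geq h^1\bigl(\hF(a)/\hF(b)\bigr)
\geq-\chi\bigl(\hF(a)/\hF(b)\bigr)=\sum_{a<k\leq b}(c-N_k).
$$
If $\Theta\geq1$, the integers $k$ with $N_k<c$ form an interval containing $0$.
Choosing $(a,b]$ to be this interval proves the first assertion.

Suppose that $\Theta<1$, that is, $c\leq\epsilon$. The bundle $\uF^{**}$ is
semistable, so the analogue of \eqref{eq:vanishing} gives
$$
0\leq h^1(\uF^{**}(\epsilon-1))=c_2(\uF^{**})-\epsilon
=c-l(\uF^{**}/\uF)-\epsilon .
$$
Hence $c=\epsilon$, the sheaf $\uF$ is locally free, and
$H^1(\uF(\epsilon-1))=0$. Since also $H^2(\uF(\epsilon-2))=0$,
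Castelnuovo--Mumford regularity gives $H^1(\uF(k))=0$ for $k\geq\epsilon-1$. By
Serre duality the same holds for $k\leq-2$. Now \eqref{eq:twist} yields
\[
l(H^1(U,\Fcal))\leq\sum_kh^1(\uF(k))=h^1(\uF(-1))=c\leq1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:density}: an explicit family}
Fix $c\geq1+\epsilon$ and $m$ with $d:=2m-L(\Theta)\geq0$. Let $(x,y,z)$ be
coordinates on $B$, and put $\oo=\CBbb\{z\}$.

\subsubsection*{Two lattices}
Set
$$
\eta_1=\dots=\eta_{c-1}=2-\epsilon,\qquad \eta_c=2-\epsilon+d.
$$
By \eqref{eq:L}, the sum $\sum\eta_k$ is even. Let $V=\bigoplus_{k=1}^c\oo e_k$,
with the symmetric bilinear form $(e_j,e_k)=\delta_{jk}z^{\eta_k}$, and write
$v^*=(v,\cdot)$. On $V[z^{-1}]$ define
$$
\ord\Bigl(\sum f_ke_k\Bigr)=\min_k\bigl(\ord_zf_k+\eta_k/2\bigr),
\qquad g_k=z^{-\lfloor\eta_k/2\rfloor}e_k.
$$
Partition $\{1,\dots,c\}$ into blocks $I$. Each index with $\eta_k$ even forms a
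block by itself, and the indices with $\eta_k$ odd are grouped in pairs.
\begin{itemize}
\item For $I=\{k\}$, put $\lambda_I=g_k$ and $W_I=\oo\lambda_I$. Then
$(\lambda_I,\lambda_I)=1$.
\item For $I=\{j<k\}$, put $\lambda_I=z^{-1}(g_j+\sqrt{-1}\,g_k)$,
$\mu_I=g_j-\sqrt{-1}\,g_k$ and $W_I=\oo\lambda_I\oplus\oo\mu_I$. Both vectors are
isotropic, and $(\lambda_I,\mu_I)=2$.
\end{itemize}
The lattice $W=\bigoplus_IW_I$ is unimodular and contains $V$, and
\begin{equation}\label{eq:WV}
l(W/V)=\tfrac12\sum\eta_k .
\end{equation}
Every element of $W$ has order at least $-\frac12$. Let
$W^+=\{\ord\geq\frac12\}$. It is spanned by the vectors $z\lambda_I$ and
$\mu_I$, and $V\subset W^+\subset W$. Finally, put
$$
\lambda=\sum_I\lambda_I=\sum_k\zeta_k\,z^{-\lceil\eta_k/2\rceil}e_k,
\qquad\zeta_k\in\{1,\sqrt{-1}\}.
$$

\subsubsection*{The matrices}
Choose distinct numbers $a_1,\dots,a_c$ with $a_c=0$, numbers $b_1,\dots,b_c$,
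and nonzero numbers $u_1,\dots,u_c,\sigma$. They will be specified further in
Lemma~\ref{lem:mult}. Put $u=\sum u_ke_k$ and
$$
A_1=z\diag(a_1,\dots,a_c),\qquad v_1=\sigma u,\qquad
v_2=z^\epsilon(A_1+z^{\eta_c+1})\lambda .
$$
Then $v_2=z^\epsilon w$, where $w=\sum w_ke_k$ with $0\neq w_k\in\oo$ and
$w_k(0)=\zeta_ka_k$. Define $A_2$ in the basis $(e_k)$ by
$$
(A_2)_{kk}=b_kz,\qquad
(A_2)_{jk}=\sigma\,\frac{u_jw_k-w_ju_k}{a_j-a_k}\,z^{\epsilon+\eta_k-1}
\quad(j\neq k).
$$
Both $A_1$ and $A_2$ are self-adjoint, and comparing entries gives
\begin{equation}\label{eq:adhm}
[A_1,A_2]=v_1v_2^*-v_2v_1^* .
\end{equation}
Since $\eta_k\geq2-\epsilon$, both matrices map $V$ into $zV$ and raise $\ord$
by at least one. In particular, they map $W$ into $W^+$. For a pair
$I=\{j<k\}$ we have
$2A_1\lambda_I=(a_j+a_k)z\lambda_I+(a_j-a_k)\mu_I$. Therefore
\begin{equation}\label{eq:Wplus}
W^+=A_1W+zW,\qquad A_2W\subset W^+,\qquad v_1\in W^+ .
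\end{equation}

\subsubsection*{The family}
Let $\Pi$ act on the summands $W_I$ by distinct complex scalars, and set
$$
v_1(t)=v_1+t\lambda,\qquad A_2(t)=A_2+t\,(\Pi-z^\epsilon\lambda\lambda^*).
$$
The operator $A_2(t)$ is self-adjoint and preserves $W$. Equation
\eqref{eq:adhm} continues to hold, because $[A_1,\Pi]=0$ and
$\lambda v_2^*-v_2\lambda^*=-z^\epsilon[A_1,\lambda\lambda^*]$. With
$W_S=W\otimes_\oo S$, we obtain a complex
\begin{equation}\label{eq:monad}
W_S\xrightarrow{\ \alpha\ }W_S\oplus W_S\oplus S\oplus S
\xrightarrow{\ \beta\ }W_S,
\end{equation}
where
$$
\alpha=\begin{pmatrix}A_1-x\\A_2(t)-y\\v_2^*\\-v_1(t)^*\end{pmatrix},
\qquad
\beta=\begin{pmatrix}A_2(t)-y&x-A_1&v_1(t)&v_2\end{pmatrix}.
$$

\begin{lem}\label{lem:bundle}
On a punctured neighborhood of the origin of $\CBbb^4$, the map $\alpha$ is
injective and the map $\beta$ is surjective on every fiber. Hence the cohomology
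of \eqref{eq:monad} is a rank-two vector bundle $\Ecal$ on $U'$.
\end{lem}

\begin{proof}
Since $W$ is unimodular, either property fails at $(x,y,z,t)$ exactly when the
fiber of $W$ at $z$ contains a vector $\xi\neq0$ with
$$
A_1\xi=x\xi,\qquad A_2(t)\xi=y\xi,\qquad(v_1(t),\xi)=(v_2,\xi)=0.
$$
If $z\neq0$ is small, the first equation makes $\xi$ a multiple of some $e_k$.
This is impossible, since $(v_2,e_k)=z^{\epsilon+\eta_k}w_k(z)\neq0$.

Let $z=0$. Then $A_1$ is nilpotent on $W/zW$, so $x=0$ and $A_1\xi=0$. By
\eqref{eq:Wplus} and self-adjointness, $\xi$ is orthogonal to the image of
$W^+$. Hence $A_2\xi=0$ and $(v_1,\xi)=0$. If $t=0$, this gives $y=0$, and the
point is the origin. If $t\neq0$, it gives $(\lambda,\xi)=0$ and then
$t\Pi\xi=y\xi$. So $\xi$ lies in a single summand $W_I/zW_I$. It is orthogonal
to $\lambda_I$ and to $W^+\cap W_I$, which together span $W_I$. Thus $\xi=0$, a
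contradiction.
\end{proof}

\subsection{The multiplicity and the density of the family}
\begin{lem}\label{lem:mult}
If the remaining parameters $a_k,b_k,u_k$ are general and $\sigma\neq0$ is
small, then $\Ecal$ is a point degeneration with $\malg=m$.
\end{lem}

\begin{proof}
Since $H^1(U',\Ocal)=H^2(U',\Ocal)=0$, we have $H^1(U',\Ecal)\cong\coker\beta$.
So $m_1(\Ecal)$ is the length of $M=\coker(\beta|_{t=0})$.

Let $V_0\subset V$ be the $\oo$-span of the vectors $A_1^pA_2^qv_i$, for
$p,q\geq0$ and $i=1,2$. It has finite colength in $W$, since $v_1$ is a cyclic
vector for $A_1$ on $V[z^{-1}]$. By \eqref{eq:adhm}, the commutator $[A_1,A_2]$
maps $W$ into $\oo v_1+\oo v_2$. Hence $A_1$ and $A_2$ preserve $V_0$ and
commute on $W/V_0$. They act nilpotently there because they raise $\ord$.
Letting $x,y$ act as $A_1,A_2$ makes $W/V_0$ an $R$-module and defines a map
$M\to W/V_0$. Conversely, the natural map $W\to M$ intertwines $A_1,A_2$ with
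$x,y$. So it kills $V_0$, and it is onto because $M$ has finite length. The two
maps are inverse to each other, and $M\cong W/V_0$.

We now compute $l(V/V_0)$. Up to the constant $\sigma$, the generators of $V_0$
are $z^h\gamma$, where $\gamma\in V$ and its \emph{weight} $h$ are given by
\begin{align*}
\gamma&=(A_1/z)^p(A_2/z)^qu,& h&=p+q,\\
\text{or}\qquad\gamma&=(A_1/z)^p(A_2/z)^qw,& h&=p+q+\epsilon .
\end{align*}
For $k\geq1$, exactly $N_k$ of them have weight less than $k$. We claim that the
parameters can be chosen so that, for every $k\geq1$, these $N_k$ vectors
$\gamma$ span a subspace of dimension $\min\{c,N_k\}$ in $V/zV$.

Only finitely many $k$ matter, and the condition is open. So it suffices to
check it at $\sigma=0$, where $A_2/z=\diag(b_1,\dots,b_c)$. The dimension in
question is then the rank of the $c$ functionals
$$
(f,g)\longmapsto u_j\,f(a_j,b_j)+\zeta_ja_j\,g(a_j,b_j),\qquad1\leq j\leq c,
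$$
on the $N_k$-dimensional space of pairs of polynomials in two variables with
$\deg f<k$ and $\deg g<k-\epsilon$. The functional with $j=c$ is nonzero. For
$j<c$, no nonzero pair $(f,g)$ is killed for all values of $(a_j,b_j,u_j)$.
Thus each further general functional raises the rank by one, until the rank
reaches $N_k$. This proves the claim.

Let $k_0\geq0$ be the largest integer with $N_{k_0}\leq c$. By the claim and
Nakayama's lemma, the vectors $\gamma$ of weight less than $k_0$, together with
some of weight $k_0$, form a basis of $V$. The corresponding vectors $z^h\gamma$
span a module containing $z^{k_0}V$, and hence containing all the other
generators of $V_0$. So $l(V/V_0)$ is the sum of the weights of the basis
vectors, which is $\sum_{k\geq1}(c-N_k)_+$. By \eqref{eq:WV} and \eqref{eq:L},
$$
2m_1(\Ecal)=(2-\epsilon)c+d+2\sum_{k\geq1}(c-N_k)_+=L(\Theta)+d=2m.
$$
Since $m>0$, the bundle $\Ecal$ is nontrivial. Lemma~\ref{lem:cohomology} now
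gives $\malg=m$.
\end{proof}

\begin{lem}\label{lem:dens}
The hull $\Fcal$ of $\Ecal$ has density $c-\epsilon/4$.
\end{lem}

\begin{proof}
Set $t=0$ in \eqref{eq:monad}. Replacing $W$ by $V$ gives a subcomplex. The
quotient is the Koszul complex of $(A_1-x,A_2-y)$ on $(W/V)\otimes_\oo R$. It is
exact on $U$, since $z$, $A_1$ and $A_2$ are nilpotent on $W/V$. So the
subcomplex also has $\Fcal$ as its only cohomology on $U$.

In the basis $(e_k)$, the entries of $A_1-x$ and $A_2-y$ vanish at $o$. The
entries of $v_1$, $v_2$, $v_1^*$, $v_2^*$ vanish to orders at least $0$,
$\epsilon$, $2-\epsilon$, $2$, respectively. The subcomplex therefore extends to
$\widehat B$ as
\begin{equation}\label{eq:blowup}
\Ocal(-1)^c\xrightarrow{\ \alpha\ }
\Ocal^{2c}\oplus\Ocal(1)\oplus\Ocal(1-\epsilon)
\xrightarrow{\ \beta\ }\Ocal(1)^c .
\end{equation}
Let $\bar A_i$ be the value of $A_i/z$ at $z=0$. On $D$, with homogeneous
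coordinates $[x:y:z]$, the square blocks become $z\bar A_1-x$ and
$z\bar A_2-y$, and $v_1$ becomes the constant vector $\sigma u$.

Along the line $z=0$ in $D$, the square blocks show that $\alpha$ is injective
and $\beta$ is surjective on fibers. Where $z\neq0$, the map $\beta$ is
surjective because $u$ is a cyclic vector for $\bar A_1$. The map $\alpha$ can
fail to be injective only at the finitely many points $[x:y:1]$ for which $x$
and $y$ are eigenvalues of $\bar A_1$ and $\bar A_2$.

So $\ker\beta$ is locally free. The cohomology $\hF$ of \eqref{eq:blowup} has
homological dimension at most one and is locally free outside a finite set, so
it is reflexive. Thus $\hF$ is an extension of $\Fcal$, and $\uF$ is the
cohomology of \eqref{eq:blowup} restricted to $D$. With $H$ the class of a line,
the total Chern class of $\uF$ is
$$
\frac{(1+H)(1+(1-\epsilon)H)}{(1-H^2)^c}=1+(2-\epsilon)H+(c+1-\epsilon)H^2 .
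$$
Hence $c_2(\uF)-\frac14c_1(\uF)^2=c-\epsilon/4$.

It remains to show that $\uF$ is semistable. A destabilizing torsion-free
quotient has rank one and degree at most $0$, so it embeds in $\Ocal_D$. It is
therefore enough to show that every map $\uF\to\Ocal_D$ is zero. Since
$H^1(D,\Ocal(-1))=0$, such a map comes from a map on the middle term of
\eqref{eq:blowup} that kills the image of $\alpha$. This map has the form
$(\xi_1,\xi_2,0,s)$, where $\xi_1,\xi_2$ are constant covectors and $s\in\CBbb$,
with $s=0$ if $\epsilon=0$. Compose it with $\alpha$. The coefficients of $x$
and $y$ give $\xi_1=\xi_2=0$. If $\epsilon=1$, then $c\geq2$, so $\eta_1=1$ and
$v_1^*(e_1)=\sigma u_1z$ is a nonzero linear form. This forces $s=0$.
\end{proof}

Proposition~\ref{prop:lower} and Lemmas~\ref{lem:bundle}--\ref{lem:dens} prove
Theorem~\ref{thm:density}.

\begin{proof}[Proof of Corollary \ref{cor:closed}]
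Put $\rho=\sqrt{4\Theta+1}>1$, so that
$c-N_k=\rho^2/4-\bigl(k+\frac{1-\epsilon}2\bigr)^2$. Choose an integer
$s\equiv\epsilon\pmod2$ in $[\rho-1,\rho+1]$. Summing over the $s$ integers $k$
nearest to $\frac{\epsilon-1}2$ gives
$$
L(\Theta)\geq\varphi(s):=\frac{s\rho^2}4-\frac{s^3-s}{12}.
$$
The function $\varphi$ is concave for $s>0$, and
$\varphi(\rho\pm1)=(\rho^3-\rho)/6=\frac23\Theta\rho$. This proves the
inequality.

If $\Theta=k(k+1)$, then $\rho=2k+1$, and the choice $s=\rho-1$ picks out
exactly the positive terms. So $L(\Theta)=\frac23\Theta\rho$. This number is
even by \eqref{eq:L}, and Theorem~\ref{thm:density} provides a point
degeneration with $2\malg=L(\Theta)$.
\end{proof}

\end{document}
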